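\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bb}{{\mathbf b}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\val}{val}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Conformal dimension without angle separation]{Conformal dimension of p.c.f. fractals without the angle separation condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

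\begin{abstract}
Rao, Wen and Yuan proved that the connected attractors of a nearly self-similar, post-critically finite (p.c.f.) graph-directed system have conformal dimension $1$ if the angle separation condition holds. We weaken angle separation to the finite clustering property, and the p.c.f. property to countability of the critical sets. In particular, every p.c.f. self-similar continuum in the plane has conformal dimension $1$. We also show that a self-similar continuum in $\R^d$ with countable critical set has conformal Assouad dimension $1$ if and only if the open set condition holds. Finally, we show that the separation hypothesis cannot be deleted from the theorem of Rao, Wen and Yuan: there are nearly self-similar p.c.f. Jordan arcs of arbitrarily large conformal dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Two metrics $d$ and $d'$ on a set $X$ are \emph{quasisymmetrically equivalent} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
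\begin{equation}\label{eq:qs}
\frac{d'(x,y)}{d'(x,z)}\le \eta\left(\frac{d(x,y)}{d(x,z)}\right)\quad\text{for all } x,y,z\in X,\ x\ne z.
\end{equation}
The \emph{conformal dimension} $\dim_C X$, which goes back to Pansu \cite{Pansu}, is the infimum of the Hausdorff dimensions of all such $(X,d')$. Using the Assouad dimension instead gives the \emph{conformal Assouad dimension} $\dim_{CA}X\geq \dim_C X$. For doubling continua the latter equals the Ahlfors regular conformal dimension, see \cite{MT}. Throughout, a continuum has more than one point, so its conformal dimension is at least $1$.

Bishop and Tyson \cite{BT} showed that the antenna set has conformal dimension $1$, and Tyson and Wu \cite{TW} treated the Sierpi\'nski gasket and related sets. Carrasco Piaggio \cite{Car14} proved that a compact doubling space of bounded turning with uniformly well spread local cut points has Ahlfors regular conformal dimension $1$. Rao, Wen and Yuan \cite[Theorem 1.1]{RWY} proved that the connected attractors of a nearly self-similar p.c.f. graph-directed iterated function system (GIFS) have conformal dimension $1$, provided that the angle separation condition holds. Neither of the last two results covers all self-similar arcs in the plane, as an example of Wen and Xi \cite{WX} shows.

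In this paper we study how much separation is needed. Our first result weakens both the separation hypothesis and the p.c.f. hypothesis of \cite{RWY}.

\begin{theo}\label{main-1}
Let $((g_e)_{e\in\Sigma},(M_\ell)_{\ell\in\cL})$ be a nearly self-similar GIFS with the finite clustering property. If its critical sets are countable, then $\dim_{CA}M_\ell\le 1$ for all $\ell$. In particular, $\dim_C M_\ell=\dim_{CA}M_\ell=1$ whenever $M_\ell$ contains a continuum.
\end{theo}

Our second result shows that the p.c.f. property alone is not enough, even for the simplest topology.

\begin{theo}\label{main-2}
For every $n\geq 2$ and $\epsilon>0$ there is a nearly self-similar p.c.f. IFS, with deformation bound $1+\epsilon$, whose attractor $K$ is a Jordan arc with
$$\dim_C K\geq n.$$
Consecutive pieces of $K$ meet in one point, and all other pairs of pieces are disjoint. If no restriction is put on the deformation bound, $K$ can be taken to be a subset of a Euclidean space.
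\end{theo}

We now explain the terminology, the consequences for similitudes, and the methods.

\subsection{Nearly self-similar GIFS and separation conditions}
We follow the notation of \cite{RWY}. Let $(\cL,\Sigma)$ be a finite directed graph in which the set $\Sigma_\ell$ of edges leaving $\ell$ is non-empty for every state $\ell$. Write $t(e)$ for the terminal state of $e$. A GIFS consists of non-empty compact metric spaces $M_\ell$ and contractions $g_e:M_{t(e)}\to M_\ell$, $e\in\Sigma_\ell$, with $M_\ell=\bigcup_{e\in\Sigma_\ell}g_e(M_{t(e)})$. An IFS is a GIFS with one state. All the metrics are denoted by $d$.

Let $\Sigma_\ell^*$ be the set of finite paths from $\ell$, including the empty one. For $w=e_1\dots e_k\in\Sigma_\ell^*$, put $g_w=g_{e_1}\circ\dots\circ g_{e_k}$, and call $M_w=g_w(M_{t(w)})$ a \emph{$k$-th cylinder}. An infinite path is a \emph{coding} of the point common to the cylinders of its prefixes. The \emph{critical sets} are
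$$C_\ell=\bigcup_{e\ne e'\in\Sigma_\ell}M_e\cap M_{e'}.$$
Let $\sigma$ be the shift, and let $\cP$ consist of all $\sigma^k\omega$, where $k\ge1$ and $\omega$ is a coding of a critical point. The GIFS is \emph{p.c.f.} if $\cP$ is finite. In that case there are finitely many critical points, each with finitely many codings.

The GIFS is \emph{nearly self-similar} if there are ratios $r_e\in(0,1)$ and a \emph{deformation bound} $C_0$ such that, with $r_w=r_{e_1}\cdots r_{e_k}$,
$$C_0^{-1}r_w\,d(x,y)\le d(g_wx,g_wy)\le C_0r_w\,d(x,y)\quad\text{for all } w \text{ and } x,y\in M_{t(w)}.$$
It satisfies the \emph{angle separation condition} if there is $\theta_0>0$ such that
$$d(x,y)\ge\theta_0\max\{d(x,z),d(y,z)\}$$
whenever $M_w\cap M_{w'}=\{z\}$, $x\in M_w$ and $y\in M_{w'}$.

For $0<r<1$, let $\Sigma_\ell(r)$ be the set of $w\in\Sigma_\ell^*$ with $r_w\le r<r_{w^-}$, where $w^-$ is $w$ without its last edge. The following notion is taken from K\"aenm\"aki and Vilppolainen \cite{KV}.

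\begin{defi}[Finite clustering property]
A nearly self-similar GIFS has the \emph{finite clustering property} if there is a constant $\kappa$ such that, for all $\ell$, $x\in M_\ell$ and $0<r<1$, at most $\kappa$ words $w\in\Sigma_\ell(r)$ satisfy $M_w\cap B(x,r)\ne\emptyset$.
\end{defi}

This property holds for p.c.f. systems with angle separation, and for Euclidean similitudes with the open set condition (Proposition \ref{prop:fcp}). Hence Theorem \ref{main-1} contains \cite[Theorem 1.1]{RWY}.

\subsection{Self-similar continua in Euclidean spaces}
For similitudes, we obtain a necessary and sufficient condition for conformal Assouad dimension $1$.

\begin{theo}\label{main-3}
Let a continuum $K$ be the attractor of an IFS of similitudes of $\R^d$ with countable critical set. If the open set condition holds, then $\dim_CK=\dim_{CA}K=1$. If it fails, then $\dim_{CA}K\geq2$.
\end{theo}

The second case occurs for the arcs in $\R^3$ constructed by Kamalutdinov, Tetenov and Vaulin \cite{KTV}. In the plane, Bandt and Rao \cite{BR} proved that a connected self-similar set with finite critical set satisfies the open set condition. This gives the following.

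\begin{coro}
Every self-similar continuum $K\subset\R^2$ with finite critical set, and in particular every p.c.f. one, has $\dim_CK=\dim_{CA}K=1$.
\end{coro}

The corollary applies to the arc of Wen and Xi \cite{WX}. It also applies to the dendrite of Singh and Tetenov \cite{ST}, which is not p.c.f.

\begin{rema}
The maps in Theorem \ref{main-2} are not exact similitudes. We do not decide whether $\dim_CK=1$ for every p.c.f. continuum generated by similitudes of $\R^d$, $d\ge3$, without the open set condition. Theorem \ref{main-3} settles this case only for $\dim_{CA}$.
\end{rema}

\subsection{Barriers and combinatorial modulus}
Theorem \ref{main-1} rests on the description of $\dim_{CA}$ by combinatorial modulus \cite{Car13,Mur}. As in \cite{Car14}, we average weights over many annuli around a cut point. Without bounded turning, however, a discrete path can jump between cylinders that almost touch, and so it need not pass through any cut point. We show that it must still pass through one of a few small balls. This yields a recursive inequality for the modulus.

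\subsection{Choosing digits in advance}
The arc in Theorem \ref{main-2} contains a copy of $F^n$, where $F\subset[0,1]$ is obtained by setting the base-$4$ digits equal to zero along an infinite set of positions of density zero. Such a product forces $\dim_CK\geq n$.

Certain letters in the coding of a point choose its digits. To keep the pieces of $K$ from touching, some digits must be chosen far in advance. Two choices of a very distant digit give two nearly coincident pieces. In a p.c.f. system this can happen only near a critical point, so such a letter must be followed by a long run of a fixed letter. No digit can be chosen during the run, and the digits at those positions must in turn have been chosen in advance. We construct a schedule which meets all these demands.

The paper is organized as follows. Section \ref{S2} deals with the finite clustering property. Theorems \ref{main-1} and \ref{main-3} are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} gives the lower bound for spaces containing $F^n$, and Section \ref{S6} constructs the schedule. In Section \ref{S7} we build the arc and prove Theorem \ref{main-2}.

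\section{The finite clustering property}\label{S2}

Balls $B(x,r)$ are open, and $r_*=\min_er_e$. Note that $r_*r<r_w\le r$ for $w\in\Sigma_\ell(r)$.

\begin{lem}\label{lem:doubling}
Under the finite clustering property, each $M_\ell$ is doubling. Moreover, there is $\kappa'$ such that every ball $B(x,3r)$ of $M_\ell$ with $0<r\le1$ is covered by at most $\kappa'$ cylinders $M_w$, $w\in\Sigma_\ell(r/2)$.
\end{lem}

\begin{proof}
A ball of radius $r<1$ is covered by $\kappa$ cylinders of diameter $O(r)$. Passing to a bounded number of further generations, we cover it by boundedly many sets of diameter less than $r/2$. Larger radii are handled by compactness. So $M_\ell$ is doubling. For the second claim, cover $B(x,3r)$ by boundedly many balls of radius $r/2$.
\end{proof}

\begin{prop}\label{prop:fcp}
The finite clustering property holds for

(i) a GIFS of similitudes of $\R^d$ satisfying the open set condition;

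(ii) a nearly self-similar p.c.f. GIFS satisfying the angle separation condition.
\end{prop}

\begin{proof}
(i) This is the usual volume argument. Fix a ball $B_\ell$ in each of the open sets. The balls $g_w(B_{t(w)})$, $w\in\Sigma_\ell(r)$, are disjoint, have radii comparable to $r$, and lie within distance $O(r)$ of $M_w$.

(ii) We first claim that for each $\lambda\geq1$, the number of $w\in\Sigma_\ell(r)$ such that $M_w$ meets $B(z,\lambda r)$ is bounded uniformly in $r$ and $z\in C_\ell$. Given such $w$, let $u$ be its longest prefix with $z\in M_u$. The point $g_u^{-1}(z)$ is critical or has a coding in $\cP$, so it belongs to a fixed finite set. If $u\neq w$, it follows that $\dist(z,M_w)\ge c_1r_u$ for a constant $c_1>0$. Thus in all cases $r_*r<r_u\le c_2\lambda r$. Since $u$ is a prefix of one of the finitely many codings of $z$, there are boundedly many choices of $u$. Also $|w|-|u|$ is bounded, and the claim follows.

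Next, choose $k$ so that no $k$-th cylinder contains two critical points. Let $c>0$ be smaller than the distance between any two disjoint $k$-th cylinders of the same attractor. Suppose that $x\in M_e$ and $y\in M_{e'}$, where $e\neq e'\in\Sigma_\ell$, and that $d(x,y)<c$. Then $x$ and $y$ lie in $k$-th cylinders that meet in exactly one critical point, so
\begin{equation}\label{eq:near}
\dist(x,C_\ell)\le d(x,y)/\theta_0 .
\end{equation}

Now consider all $w\in\Sigma_\ell(r)$ with $M_w\cap B(x,r)\ne\emptyset$, and assume that there are at least two. Write them as $uw'$, where $u$ is their longest common prefix, and put $r'=r/r_u<1$. Then $w'\in\Sigma_{t(u)}(r')$, and every $M_{w'}$ meets the set $A=g_u^{-1}(B(x,r))$, whose diameter is at most $2C_0r'$. If $2C_0r'\geq c$, then $\#\Sigma_{t(u)}(r')$ is bounded. Otherwise we apply \eqref{eq:near} to two words $w'$ with different first edges. This shows that $A\subset B(z,\lambda r')$ for a critical point $z$ and a constant $\lambda$, and the claim applies.
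\end{proof}

\section{Proof of Theorem \ref{main-1}}\label{S3}

Let $p>1$. A compact set is \emph{$p$-thin} if, for every $\theta>0$, it can be covered by finitely many balls $B(z_i,2^{-j_i})$, $j_i\in\N=\{1,2,\dots\}$, with $\sum_i j_i^{1-p}<\theta$. A countable compact set is $p$-thin for every $p>1$. So Theorem \ref{main-1} follows from the next result.

\begin{theo}\label{thm:thin}
If a nearly self-similar GIFS has the finite clustering property and all its critical sets are $p$-thin, then $\dim_{CA}M_\ell\le p$ for all $\ell$.
\end{theo}

We assume these hypotheses in the rest of this section.

\subsection{Barriers}
An \emph{$\epsilon$-chain} is a finite sequence of points in which consecutive points are at distance at most $\epsilon$. A \emph{$(\theta,\epsilon)$-barrier at scale $r$} is a finite family of balls $B(z_i,2^{-j_i}r)$ with $j_i\in\N$, $2^{-j_i}\geq\epsilon$ and $\sum_ij_i^{1-p}\le\theta$. A chain \emph{hits} the barrier if one of its points lies in one of these balls.

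\begin{lem}\label{lem:one}
Given $\delta,\theta\in(0,1)$, there is $\epsilon\in(0,\delta)$ with the following property. For all $\ell$, $0<r\le1$ and $w\in\Sigma_\ell(r/2)$, there is a $(\theta,\epsilon)$-barrier at scale $r$ which is hit by every $\epsilon r$-chain in $M_\ell$ that has diameter at least $\delta r$ and stays within distance $\epsilon r$ of $M_w$.
\end{lem}

\begin{proof}
Fix $b\in\N$ with $\Lambda:=2^b\ge2C_0/r_*$. Then $g_w$ multiplies distances by factors between $r/\Lambda$ and $\Lambda r$. Choose $k$ so that all $k$-th cylinders have diameter less than $\delta/(2\Lambda)$.

Put $\ell'=t(w)$. Distinct $k$-th cylinders of $M_{\ell'}$ intersect only inside
$$D=\bigcup_{u\in\Sigma^*_{\ell'},\ |u|<k}g_u(C_{t(u)}),$$
and $D$ is $p$-thin. Cover $D$ by finitely many balls $B(z_i,2^{-k_i})$ with $k_i\geq2(b+1)$ and $2^{p-1}\sum_ik_i^{1-p}\le\theta$. After removing these balls, the $k$-th cylinders become pairwise disjoint compact sets. Hence there is $\epsilon_0>0$ such that every $\epsilon_0$-chain in $M_{\ell'}$ of diameter at least $\delta/(2\Lambda)$ meets one of the balls. These choices depend only on the state $\ell'$. Take $\epsilon>0$ smaller than $\delta/4$, $\epsilon_0/(3\Lambda)$ and all $2^{-k_i}$, for all states.

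Let $(x_\nu)$ be a chain as in the statement, and pick $y_\nu\in M_{\ell'}$ with $d(x_\nu,g_wy_\nu)\le\epsilon r$. Then $(y_\nu)$ is an $\epsilon_0$-chain of diameter at least $\delta/(2\Lambda)$, so some $y_\nu$ lies in some $B(z_i,2^{-k_i})$. Therefore
$$d(x_\nu,g_wz_i)<\Lambda2^{-k_i}r+\epsilon r\le2^{-j_i}r,\qquad\text{where } j_i=k_i-b-1\ge k_i/2.$$
The balls $B(g_wz_i,2^{-j_i}r)$ form the required barrier.
\end{proof}

\begin{lem}\label{lem:many}
Given $m\in\N$ and $\delta,\theta\in(0,1)$, there is $\epsilon\in(0,\delta)$ with the following property. For all $\ell$, $0<r\le1$ and $w_1,\dots,w_m\in\Sigma_\ell(r/2)$, there is a $(\theta,\epsilon)$-barrier at scale $r$ which is hit by every $\epsilon r$-chain in $M_{w_1}\cup\dots\cup M_{w_m}$ of diameter at least $\delta r$.
\end{lem}

\begin{proof}
We use induction on $m$. The case $m=1$ follows from Lemma \ref{lem:one}. For $m\ge2$, apply Lemma \ref{lem:one} to $w_m$ with parameters $(\delta,\theta/2)$, and call the resulting number $\epsilon_1$. Apply the induction hypothesis to $w_1,\dots,w_{m-1}$ with parameters $(\epsilon_1/2,\theta/2)$, obtaining $\epsilon<\epsilon_1/2$. Take the union of the two barriers.

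If a chain as in the statement stays within $\epsilon_1r$ of $M_{w_m}$, it hits the first barrier. Otherwise it has a point $x$ with $\dist(x,M_{w_m})>\epsilon_1r$. Since its diameter exceeds $\epsilon_1r$, we can follow it from $x$ until its first exit from $B(x,\epsilon_1r/2)$. The resulting subchain has diameter at least $\epsilon_1r/2$ and avoids $M_{w_m}$. So it hits the second barrier.
\end{proof}

\subsection{Combinatorial modulus}
Let $X$ be a compact doubling space, and let $X_0\subset X_1\subset\cdots$, where $X_k$ is a maximal $2^{-k}$-separated set. Let $G_k$ be the graph on $X_k$ joining $x\neq y$ when $B(x,2^{1-k})\cap B(y,2^{1-k})\neq\emptyset$. Paths in $G_k$ are $2^{2-k}$-chains. For a family $\Gamma$ of paths in $G_k$, a weight $\rho:X_k\to[0,\infty)$ is \emph{admissible} if its sum over the vertex set of each path in $\Gamma$ is at least $1$. The modulus $\Mod_p\Gamma$ is the minimum of $\sum_v\rho(v)^p$ over admissible weights. It is monotone and subadditive in $\Gamma$.

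We use the following theorem of Murugan \cite[Theorem 1.2]{Mur}, which extends results of Carrasco Piaggio \cite{Car13} and of Keith and Kleiner.

\begin{theo}\label{thm:mur}
Let $M_{p,k}$ be the supremum, over $n\geq0$ and $x\in X_n$, of the $p$-modulus of the family of paths in $G_{n+k}$ from $B(x,2^{-n})$ to $X\setminus B(x,2^{1-n})$. Then
$$\dim_{CA}X=\inf\{p>0;\ \liminf_{k\to\infty}M_{p,k}=0\}.$$
\end{theo}

Let $\Gamma(z,n,k)$ be the family of paths in $G_{n+k}$ that meet $B(z,2^{-n})$ and have diameter at least $2^{-n}$. Put
$$\mu(k)=\sup_{z\in X,\ n\geq0}\Mod_p\Gamma(z,n,k).$$
Then $M_{p,k}\le\mu(k)$, and $\mu(k)<\infty$ by the doubling property.

If $k\geq2$, every path in $\Gamma(z,n,k)$ has a subpath that belongs to $\Gamma(z,n,k)$ and lies in $B(z,3\cdot2^{-n})$. Indeed, if the path leaves this ball, start at a vertex in $B(z,2^{-n})$ and stop just before the first exit. In particular, the optimal weight is supported in $B(z,3\cdot2^{-n})$.

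\begin{lem}\label{lem:cap}
There is $A\geq1$, depending only on $p$ and the doubling constant, with the following property. Let $z\in X$, $n\ge0$, $J\in\N$ and $k\geq J+5$. The family of paths in $G_{n+k}$ that meet $B(z,2^{-n-J})$ and have diameter at least $2^{-n}$ has $p$-modulus at most
$$A\,J^{1-p}\max_{1\le j\le J}\mu(k-j-3).$$
\end{lem}

\begin{proof}
Let $1\le j\le J$ and $s=2^{-n-j}$. Every path in the family has a vertex in the annulus $\{s\le d(\cdot,z)<2s\}$. Cover the annulus by at most $N_0$ balls $B(y,s/8)$ centred in it, where $N_0$ depends only on the doubling constant. Each path then belongs to one of the families $\Gamma(y,n+j+3,k-j-3)$. Let $\rho_j$ be the pointwise maximum of the optimal weights of these families. It is admissible for our family and is supported in $\{s/2<d(\cdot,z)<4s\}$, and $\sum_v\rho_j(v)^p\le N_0\,\mu(k-j-3)$.

The weight $\rho=J^{-1}\sum_j\rho_j$ is admissible too. Each vertex lies in at most three of the supports, so
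$$\sum_v\rho(v)^p\le 3^{p-1}J^{-p}\sum_{j=1}^J N_0\,\mu(k-j-3).$$
The lemma follows with $A=3^{p-1}N_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:thin}}]
Take $X=M_\ell$, which is doubling by Lemma \ref{lem:doubling}. Apply Lemma \ref{lem:many} with $m=\kappa'$, $\delta=1/2$ and $\theta=1/(2A)$, and let $J_0=\lceil\log_2(1/\epsilon)\rceil$.

Let $k\ge J_0+5$, $z\in X$, $n\geq 0$ and $r=2^{-n}$. Every path in $\Gamma(z,n,k)$ contains an $\epsilon r$-chain of diameter at least $r$ inside $B(z,3r)$. This ball is covered by $\kappa'$ cylinders from $\Sigma_\ell(r/2)$. So all these paths hit one $(\theta,\epsilon)$-barrier at scale $r$. Applying Lemma \ref{lem:cap} to each ball of the barrier and summing, we get
$$\mu(k)\le A\theta\max_{1\le j\le J_0}\mu(k-j-3)=\frac12\max_{1\le j\le J_0}\mu(k-j-3).$$
Hence $\mu(k)\to0$, and Theorem \ref{thm:mur} gives $\dim_{CA}M_\ell\le p$.
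\end{proof}

\begin{rema}
In Theorem \ref{main-1}, countability cannot be replaced by any positive upper bound on the Hausdorff dimension of the critical set. For $b\geq3$, the maps $(x,y)\mapsto(x+i,y+j)/b$, with $0\le i<b$ and $j\in\{0,b-1\}$, satisfy the open set condition. Their critical set has dimension $\alpha=\log2/\log b$. The attractor is the product of an interval and a Cantor set, and it has conformal dimension $1+\alpha$ by \cite{Tyson}.
\end{rema}

\section{Proof of Theorem \ref{main-3}}\label{S4}

If the open set condition holds, we apply Proposition \ref{prop:fcp} and Theorem \ref{main-1}. So assume that it fails. The way we produce almost-translated copies of $K$ is adapted from Fraser, Henderson, Olson and Robinson \cite{FHOR} and Garc\'ia \cite{Garcia}, who used it to estimate the Assouad dimension.

Let $s$ be the similarity dimension. By Bandt and Graf \cite{BG} and Schief \cite{Schief}, the following are equivalent: the open set condition holds; $\mathcal H^s(K)>0$; the identity is not in the closure of the set of maps $g_u^{-1}g_v$, where $u$ and $v$ are words with different first letters.

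The second condition does not depend on the ambient space, so we may assume that $K$ affinely spans $\R^d$. Then $d\geq2$, since otherwise $K$ is an interval divided into intervals with disjoint interiors. None of the above maps is the identity, since $g_u=g_v$ would make the critical set uncountable. So there are maps $h_k=g_{u_k}^{-1}g_{v_k}\neq\mathrm{id}$ converging to the identity.

\begin{lem}\label{lem:trans}
For every $t>0$, some translation by a vector of length in $[t,t/r_*]$ is a limit of maps of the form $g_u^{-1}g_v$.
\end{lem}

\begin{proof}
Let $\delta_k=\max_{x\in K}|h_k(x)-x|>0$ be attained at $x_k$. For large $k$, choose a word $w_k$ with $x_k\in g_{w_k}(K)$ and $r_*\delta_k/t<r_{w_k}\le\delta_k/t$. The map $g_{w_k}^{-1}h_kg_{w_k}$ has the required form, and its linear part tends to the identity. It moves the point $g_{w_k}^{-1}(x_k)\in K$ by $\delta_k/r_{w_k}\in[t,t/r_*]$. Now pass to a convergent subsequence.
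\end{proof}

\begin{lem}\label{lem:sums}
For all $t,\epsilon>0$ and $N\geq0$, there are vectors $a_1,\dots,a_N$ of lengths in $[t,t/r_*]$ and words $u_I$, $I\subset\{1,\dots,N\}$, such that
$$\Big|g_{u_\emptyset}^{-1}g_{u_I}(x)-x-\sum_{i\in I}a_i\Big|<\epsilon\quad\text{for all } x\in K \text{ and all } I.$$
\end{lem}

\begin{proof}
The case $N=0$ is trivial. Take vectors and words for $N$ with error $\epsilon/2$, and put $\phi=g_{u_\emptyset}$. Apply Lemma \ref{lem:trans} with $tr_{u_\emptyset}$ in place of $t$. It gives words $v,v'$ such that $\phi^{-1}g_v^{-1}g_{v'}\phi$ is within $\epsilon/2$, on the bounded set $\phi^{-1}(K)$, of a translation by a vector $a_{N+1}$ of length in $[t,t/r_*]$. For $I\subset\{1,\dots,N\}$, assign the word $vu_I$ to $I$ and the word $v'u_I$ to $I\cup\{N+1\}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main-3}}]
Fix $D>\diam K$, and apply Lemma \ref{lem:sums} with $t=\epsilon=1/k$. If $N$ is large, at least $kD$ of the vectors $a_i$ have directions within $1/k$ of a common unit vector $v_k$. Every point of the segment $[0,D]v_k$ is then within $O(1/k)$ of a partial sum of these vectors. Pass to a subsequence with $v_k\to v$, and let $T=K+[0,D]v$. We obtain similitudes $\phi_k$ and maps $\psi_k:T\to K$ such that $\phi_k\psi_k\to\mathrm{id}$ uniformly on $T$.

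The set $T$ contains an isometric copy of the product of an interval with the projection of $K$ to $v^\perp$. This projection is not a point, and it is path connected because $K$ is \cite{Hata}. So $T$ contains a topological disc.

We finish by the standard passage to a weak tangent, see \cite[Section 6.1]{MT}. Let $d'$ be a metric on $K$ satisfying \eqref{eq:qs} with respect to the Euclidean metric. Fix $x_0\neq y_0$ in $T$, and define
$$d_\infty(x,y)=\lim_{k}\frac{d'(\psi_kx,\psi_ky)}{d'(\psi_kx_0,\psi_ky_0)},$$
the limit being taken along a non-principal ultrafilter. By \eqref{eq:qs}, this is a metric on $T$, and it satisfies \eqref{eq:qs} with the same $\eta$. Bounds on the cardinality of separated subsets of balls pass to the limit. Hence $\dim_A(K,d')\geq\dim_A(T,d_\infty)\geq 2$, the last inequality because $T$ has topological dimension at least $2$.
\end{proof}

\section{Cantor sets with sparse gaps}\label{S5}

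For $S\subset\N$, put
$$F_S=\Big\{\sum_{j\in\N\setminus S}a_j4^{-j};\ a_j\in\{0,1,2,3\}\Big\}.$$
The following proposition is close to the results of Hakobyan \cite{Hak} on minimal Cantor sets and their products. We include a proof of the form that we need.

\begin{prop}\label{prop:lower}
Let $n\geq2$ and let $S$ have density zero. If a continuum $(X,d)$ contains an isometric copy of $E=F_S^n\subset\R^n$, then $\dim_CX\geq n$.
\end{prop}

\begin{proof}
Let $d'$ satisfy \eqref{eq:qs}, and let $1<p<n$. We show that $\dim_H(E,d')\geq p$. Put $\lambda=3(1+\sqrt n)$ and $c=1/(2\eta(\lambda))$. Fix $L\in\N$ with $4^{-L}<\frac12\diam X$ and $c^p4^{L(n-p)}\geq2$.

A \emph{node} $Q$ of generation $k\geq1$ is a choice of the first $kL$ digits in each of the $n$ coordinates, with zeros at the positions in $S$. Let $E_Q\subset E$ be the set of points with these digits, and let $z_Q\in E_Q$ be the point whose remaining digits vanish. Put
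$$\Delta_Q=\max\{d'(z_Q,z);\ z\in X,\ d(z_Q,z)\le4^{-kL}\}.$$
Suppose that $z_1\in E_Q$ and $d(z_1,z_2)\geq4^{-kL}/3$. Every $z$ in this maximum satisfies $d(z_1,z)\le\lambda\, d(z_1,z_2)$. So \eqref{eq:qs} and the triangle inequality give
\begin{equation}\label{eq:Delta}
d'(z_1,z_2)\geq c\,\Delta_Q.
\end{equation}

Suppose first that $(kL,(k+1)L]\cap S=\emptyset$. The points $z_{Q'}$, where $Q'$ runs over the children of $Q$, form a grid of mesh $4^{-(k+1)L}$. It consists of $4^{L(n-1)}$ parallel rows of $4^L$ points each. Applying \eqref{eq:Delta} to the two ends of a row, we see that the sum of $\Delta_{Q'}$ along the row is at least $c\Delta_Q$. By H\"older's inequality,
$$\sum_{Q'}\Delta_{Q'}^p\geq4^{L(n-1)}\,4^{L(1-p)}c^p\Delta_Q^p\geq2\Delta_Q^p.$$
For the other $k$, consider the child $Q'$ with $z_{Q'}=z_Q$. Since $X$ is connected, some point lies at distance exactly $4^{-(k+1)L}$ from $z_Q$. Hence $\Delta_{Q'}\geq\Delta_Q/\eta(4^L)$.

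Thus $\sum_{Q'}\Delta_{Q'}^p\geq\gamma_k\Delta_Q^p$, where $\gamma_k=2$ outside a set of density zero and $\gamma_k=\eta(4^L)^{-p}$ on that set. In particular, $\inf_k\gamma_1\cdots\gamma_k>0$. Give equal masses to the nodes of generation $1$, and divide the mass $\nu(Q)$ of each node among its children in proportion to $\Delta_{Q'}^p$. This defines a probability measure $\nu$ on $E$, and $\nu(Q)\le C\Delta_Q^p$ for all $Q$. It has no atoms.

Let $U\subset E$ be a set of small positive diameter, and choose $k$ with $4^{-kL}\le\diam_d U<4^{-(k-1)L}$. At most $(4^L+2)^n$ nodes $Q$ of generation $k$ have $E_Q\cap U\neq\emptyset$. By \eqref{eq:Delta}, each of them has $c\Delta_Q\le\diam_{d'}U$. So $\nu(U)\le C'(\diam_{d'}U)^p$, and the mass distribution principle completes the proof.
\end{proof}

\section{A schedule of digits}\label{S6}

Fix $n\geq2$. A \emph{bit} is a triple $(j,l,c)\in\N\times\{1,\dots,n\}\times\{1,2\}$, and $j$ is its \emph{position}. There are $2n$ bits at each position. For a set $B$ of bits, put
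$$\val(B)=\sum_{(j,l,c)\in B}c\,4^{-j}\mathbf e_l\in\R^n.$$
As $B$ runs over all sets of bits with positions outside $S$, the point $\val(B)$ runs over $F_S^n$.

For $k\geq0$, set
$$q_k=2^{hk^2},\qquad t_k=1+k+h(k+2)^2,$$
where the integer $h$ is so large that
\begin{equation}\label{eq:room}
q_k/q_{k-1}>2n(t_k+k)\quad\text{for all }k\geq1.
\end{equation}
The \emph{level} of $s\in\N$ is the largest $k$ such that $q_k$ divides $s$. Divide $\N$ into consecutive intervals $T_1,T_2,\dots$, called \emph{slots}, where $T_s$ has $t_k$ elements if $s$ has level $k$. Let $\tau_s=\min T_s$, and put
$$S=\{\tau_{q_k};\ k\geq1\}.$$
Since $\tau_{q_k}\geq q_k$, the set $S$ has density zero.

We assign bits to the integers $s$ by two rules.

\smallskip
(a) If $s$ has level $0$, all bits with position in $T_s$ are assigned to $s$.

(b) If $s$ has level $k\geq1$, its \emph{list} consists of the bits with position in $T_s\setminus\{\tau_s\}$, together with the bits at position $\tau_{s+q_i}$ for those $i\in\{1,\dots,k\}$ for which $s+q_i$ has level exactly $i$. Order the list lexicographically, and assign its $\nu$-th bit to $s-\nu q_{k-1}$.
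\smallskip

By \eqref{eq:room}, the integers $s-\nu q_{k-1}$ in (b) lie strictly between $s-q_k$ and $s$, and they have level $k-1$. Let $J_s$ be the set of bits assigned to $s$. If $s$ has level $k$, let $s^+$ be the least multiple of $q_{k+2}$ that exceeds $s$. All integers in $[s,s^+)$ have level at most $k+1$, so
\begin{equation}\label{eq:wait}
\tau_{s^+}-\tau_s\le q_{k+2}t_{k+1}.
\end{equation}

\begin{lem}\label{lem:schedule}
The sets $J_s$ are disjoint, and their union is the set of bits with position outside $S$. If $s$ has level $k$, then:

(i) $\#J_s\le2nt_0+1$, and $\#J_s\le1$ if $k\geq1$;

(ii) the positions of the bits in $J_s$ lie in $[\tau_s,\tau_{s^+})$, and they are at least $\tau_s+q_k$ if $k\geq1$;

(iii) the set obtained from $J_s$ by subtracting $\tau_s$ from all positions depends only on $k$ and on $s$ modulo $q_{k+2}$;

(iv) no bit at position $\tau_{s^+}$ is assigned to an integer $s'\geq s$.
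\end{lem}

\begin{proof}
Bits in slots of level $0$, and bits at non-initial positions of other slots, are clearly assigned exactly once. Let $s$ have level $k\ge1$. The bits at position $\tau_s$ can occur only in the list of $s-q_k$. They do occur there unless $s=q_k$, because $s-q_k$ then has level at least $k$. This proves the first assertion.

Now let $s$ have level $k\geq0$, and let $\hat s$ be the least multiple of $q_{k+1}$ that exceeds $s$. Under rule (b), $s$ receives at most one bit. It comes from the list of $\hat s$, and only if $\hat s$ has level exactly $k+1$. This gives (i). In that case $\hat s\geq s+q_k$ and $\hat s+q_{k+1}\le s^+$. Since $s^+$ has level at least $k+2$, the list of $\hat s$ involves only slots with indices in $[\hat s,s^+)$. This gives (ii). The number $s^+-s$ and the levels of the integers in $[s,s^+)$ are determined by $s$ modulo $q_{k+2}$, which gives (iii).

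Finally, let $k'\geq k+2$ be the level of $s^+$. The bits at position $\tau_{s^+}$ are either unassigned or belong to the list of $s^+-q_{k'}\le s$. In the latter case they are assigned to integers smaller than $s$. This proves (iv).
\end{proof}

The digit at position $\tau_{s^+}$ is thus fixed before the slot $T_s$ begins. It separates the choices made at $s$, whatever is chosen later.

\begin{lem}\label{lem:guard}
Let $B,B'\subset\bigcup_{s'\geq s}J_{s'}$ and $B\cap J_s\neq B'\cap J_s$. Then
$$|\val(B)-\val(B')|\geq4^{-\tau_{s^+}}.$$
\end{lem}

\begin{proof}
Put $j=\tau_{s^+}$. By Lemma \ref{lem:schedule}(ii), in some coordinate the base-$4$ expansions defined by $B$ and $B'$ differ at a position before $j$. By (iv), both have digit $0$ at position $j$. The parts before $j$ differ by at least $4^{-j+1}$, and the parts after $j$ differ by at most $4^{-j}$.
\end{proof}

\section{Proof of Theorem \ref{main-2}}\label{S7}

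\subsection{A family of skew products}
Let $N=2^{2nt_0+1}$, and consider the ordered alphabet
$$\cA=\{0,\ 1,\ 2_0,\ 2_1,\dots,2_N,\ 3,\ 4\}.$$
The \emph{projection} $\bar e\in\{0,\dots,4\}$ of a letter $e$ is obtained by dropping the subscript, and sequences are projected letter by letter. Fix $m>n$ with $4^m>(\#\cA)^2$. Regard $\R^n$ as the span of the first $n$ coordinate vectors of $\R^m$, and let $\bb$ be the last coordinate vector.

Let $u:\cA\times[0,1]\to\R^m$ be Lipschitz in the second variable, with $u(e,\cdot)=0$ when $\bar e\neq2$. Put $f_i(x)=(x+i)/5$, and define maps of $[0,1]\times\R^m$ by
$$g_e(x,y)=\Big(f_{\bar e}(x),\ \frac{y+u(e,x)}4\Big),\qquad e\in\cA.$$
Let $\beta=\log4/\log5<1$. For $\lambda>0$, consider the metric
$$d_\lambda((x,y),(x',y'))=|x-x'|^\beta+\lambda|y-y'|.$$

\begin{lem}\label{lem:nss}
Let $L$ be a Lipschitz constant of $u$. In the metric $d_\lambda$, every word $w$ of length $k$ multiplies distances by factors between $4^{-k}(1+5L\lambda)^{-1}$ and $4^{-k}(1+5L\lambda)$.
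\end{lem}

\begin{proof}
We have $g_w(x,y)=(f_{\bar w}(x),4^{-k}(y+U_w(x)))$, where
$$U_w(x)=\sum_{j=1}^k4^{k-j}u\big(w_j,f_{\bar w_{j+1}\dots\bar w_k}(x)\big).$$
The Lipschitz constant of $U_w$ is at most $L\sum_{i\geq0}(4/5)^i=5L$. So $|U_w(x)-U_w(x')|\le5L|x-x'|^\beta$. Since $5^\beta=4$, both bounds follow from the triangle inequality.
\end{proof}

For small $\lambda$, the maps $g_e$ therefore form a nearly self-similar IFS with deformation bound at most $1+\epsilon$. Its attractor $K$ consists of the points $\pi(\omega)=(x(\omega),y_u(\omega))$, $\omega\in\cA^\N$, where
\begin{equation}\label{eq:coding}
x(\omega)=\sum_{j\geq1}\bar\omega_j5^{-j},\qquad y_u(\omega)=\sum_{j\geq1}4^{-j}u\big(\omega_j,x(\sigma^j\omega)\big).
\end{equation}
We also use the notation $x(\cdot)$ for sequences over $\{0,\dots,4\}$. By Lemma \ref{lem:nss}, $y_u$ varies by $O(4^{-k})$ among sequences with the same first $k$ letters.

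We will require that
\begin{equation}\label{eq:ends}
u(2_a,0)=\lceil a/2\rceil\,\bb,\qquad u(2_a,1)=\lceil(N-a)/2\rceil\,\bb\qquad(0\le a\le N).
\end{equation}
Then $\pi$ identifies the two members of each of the pairs
\begin{gather}
\{0\,4^\infty,1\,0^\infty\},\quad\{1\,4^\infty,2_0\,0^\infty\},\quad\{2_N\,4^\infty,3\,0^\infty\},\quad\{3\,4^\infty,4\,0^\infty\},\label{eq:pairs1}\\
\{2_a\,4^\infty,2_{a+1}\,4^\infty\}\ \ (a<N\text{ even}),\qquad\{2_a\,0^\infty,2_{a+1}\,0^\infty\}\ \ (a<N\text{ odd}).\label{eq:pairs2}
\end{gather}
We shall choose $u$ so that there are no other identifications between sequences with different first letters.

\subsection{Writing the schedule into $u$}
Let $s$ have level $k$. Write the residue of $s$ modulo $q_{k+2}$ in binary with exactly $h(k+2)^2$ digits, using the symbols $1$ and $3$ in place of $0$ and $1$. The \emph{label} $v_s$ is the word $0^k$ followed by this expansion. It has length $t_k-1$. So in the sequence
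$$\xi=2\,v_1\,2\,v_2\,2\,v_3\cdots$$
the letter $2$ occurs exactly at the positions $\tau_s$.

For a word $v$ over $\{0,\dots,4\}$, put $I_v=f_v([0,1])$. Let $x_s^*=x(\sigma^{\tau_s}\xi)\in I_{v_s}$. For a label $v$, let $Y_v\subset I_v$ be the closure of $\{x_s^*;\ v_s=v\}$.

\begin{lem}\label{lem:labels}
For each label $v$, the interval $I_v$ is at distance at least $5^{-|v|}$ from $0$, from $1$, and from $I_{v'}$ for every label $v'\neq v$.
\end{lem}

\begin{proof}
The two intervals of length $5^{-|v|}$ adjacent to $I_v$ are $I_{v^\pm}$, where $v^\pm$ is obtained by changing the last letter of $v$ by $\pm1$. Labels with the same number of initial zeros have the same length, and all labels end with an odd letter. Hence no label $v'\ne v$ is a prefix or an extension of $v$, $v^+$ or $v^-$. So $I_{v'}$ misses the interior of $I_{v^-}\cup I_v\cup I_{v^+}$, and so do $0$ and $1$.
\end{proof}

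By Lemma \ref{lem:schedule}(iii), the set $\{4^{\tau_s}\val(B);\ B\subset J_s\}\subset\R^n$ depends only on $v=v_s$. Enumerate it as
$$H_v(a),\qquad a\in A_v:=\{1,\dots,2^{\#J_s}\}\subset\{1,\dots,N\}.$$
For $0\le a\le N$, put
$$Z_a=\{0,1\}\cup\bigcup_{v:\ a\in A_v}Y_v.$$
This set is closed, since the intervals $I_v$ accumulate only at $0$. We call $u$ \emph{compatible} if it satisfies \eqref{eq:ends} and
\begin{equation}\label{eq:compat}
u(2_a,x)=\bb+H_v(a)\quad\text{for all labels } v,\ a\in A_v\text{ and }x\in Y_v.
\end{equation}
These conditions prescribe $u(2_a,\cdot)$ exactly on $Z_a$.

\begin{lem}
Compatible Lipschitz maps $u$ exist.
\end{lem}

\begin{proof}
Lipschitz maps into $\R^m$ can be extended coordinate by coordinate, so it suffices to check that the prescribed map on $Z_a$ is Lipschitz. If $a\notin\{1,2\}$, only labels of level $0$ contribute to $Z_a$, by Lemma \ref{lem:schedule}(i). The map is then constant on each of finitely many disjoint compact sets.

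Let $a\in\{1,2\}$, so that the prescribed value at $0$ is $\bb$. For a label $v$ of level $k\geq1$, Lemma \ref{lem:schedule}(ii) gives $|H_v(a)|\le2\cdot4^{-q_k}$, whereas $|v|=O(k^2)$. Hence $|H_v(a)|\le C5^{-|v|}$ for all labels $v$ with $a\in A_v$. By Lemma \ref{lem:labels}, the map is Lipschitz on $Z_a\setminus\{1\}$. The point $1$ is at positive distance from this set.
\end{proof}

\subsection{General position}
Let $\omega,\omega'\in\cA^\N$ have the same projection, and put $x_j=x(\sigma^j\omega)=x(\sigma^j\omega')$. We call an index $j$ \emph{prescribed} for this pair if $\omega_j=\omega_j'$, or if $\omega_j=2_a$, $\omega_j'=2_{a'}$ and $x_j\in Z_a\cap Z_{a'}$.

The next lemma combines a dimension count with Baire's theorem. An argument of this type was used in \cite{KTV} to remove self-intersections of self-similar curves.

\begin{lem}\label{lem:generic}
There is a compatible $u$ with the following property. If $\omega$ and $\omega'$ have the same projection and $y_u(\omega)=y_u(\omega')$, then every index is prescribed for $(\omega,\omega')$.
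\end{lem}

\begin{proof}
The compatible maps form a non-empty complete metric space under the Lipschitz norm. For $i,l\in\N$ and $0\le a\le N$, let $\cK_{i,a,l}$ be the set of pairs with the same projection such that all $j<i$ are prescribed, $\omega_i=2_a\neq\omega_i'$, and $\dist(x_i,Z_a)\geq1/l$. This set is compact. Up to order, every pair that has a non-prescribed index belongs to one of these countably many sets.

Put $D_u(\omega,\omega')=y_u(\omega)-y_u(\omega')$. By Baire's theorem, it suffices to show that the set of compatible $u$ for which $D_u$ has no zero on $\cK_{i,a,l}$ is open and dense. It is open by compactness.

For density, define $\phi(2_a,x)=\min\{1,l\dist(x,Z_a)\}$, and $\phi(e,x)=0$ for $e\neq2_a$. Define the real-valued functions $y_\phi$ and $D_\phi$ by the same formulas as $y_u$ and $D_u$. If $u$ is compatible, then so is $u+\phi\zeta$ for every $\zeta\in\R^m$, and
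$$D_{u+\phi\zeta}=D_u+D_\phi\,\zeta.$$
On $\cK_{i,a,l}$, the difference $\phi(\omega_j,x_j)-\phi(\omega'_j,x_j)$ is $0$ for $j<i$, is $1$ for $j=i$, and is at least $-1$ for $j>i$. So $D_\phi\geq\frac23\,4^{-i}$ there.

Hence $D_{u+\phi\zeta}$ has a zero on $\cK_{i,a,l}$ only if $\zeta$ lies in the image of this set under $-D_u/D_\phi$. This function varies by $O(4^{-k})$ among pairs whose first $k$ letters are given. So the image is covered by $(\#\cA)^{2k}$ balls of radius $O(4^{-k})$, for every $k$. Since $4^m>(\#\cA)^2$, it has Lebesgue measure zero. Thus there are arbitrarily small $\zeta$ outside it.
\end{proof}

From now on, $u$ is as in Lemma \ref{lem:generic}.

\subsection{The attractor is an arc}

\begin{prop}\label{prop:pairs}
If $\omega_1\neq\omega_1'$ and $\pi(\omega)=\pi(\omega')$, then $\{\omega,\omega'\}$ is one of the pairs in \eqref{eq:pairs1} and \eqref{eq:pairs2}.
\end{prop}

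\begin{proof}
\textit{Case 1.} $\bar\omega_1\neq\bar\omega_1'$.

Since $x(\omega)=x(\omega')$, we may assume that the projections are $(i-1)4^\infty$ and $i\,0^\infty$. Then $u(\omega_1,1)=u(\omega_1',0)$. One of the two first letters does not project to $2$, so both values vanish. By \eqref{eq:ends}, we have a pair from \eqref{eq:pairs1}.

\textit{Case 2.} $\omega_1=2_a$, $\omega_1'=2_{a'}$, and $x_1:=x(\sigma\omega)=x(\sigma\omega')\in\{0,1\}$.

The two tails are both $0^\infty$ or both $4^\infty$, and $u(2_a,x_1)=u(2_{a'},x_1)$. By \eqref{eq:ends}, we have a pair from \eqref{eq:pairs2}.

\textit{Case 3.} $\omega_1=2_a$, $\omega_1'=2_{a'}$ and $0<x_1<1$.

We show that this is impossible. First, we may assume that $\bar\omega=\bar\omega'$. Otherwise the projections first differ at a position $j\geq2$, and from there on they read $(i-1)4^\infty$ and $i\,0^\infty$. One of the two sequences has a letter not projecting to $2$ at position $j$. Its tail from that position occurs in \eqref{eq:pairs1}. Replacing this tail by its partner makes the projections equal, and changes neither the point nor the first letter.

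By Lemma \ref{lem:generic}, every index is prescribed. Let
$$W=\{j;\ \omega_j\neq\omega_j'\text{ and }0<x_j<1\},$$
so that $1\in W$. For $j\in W$, write $\omega_j=2_{a_j}$ and $\omega_j'=2_{a_j'}$. There is a unique label $v(j)$ with $x_j\in Y_{v(j)}$, and $a_j,a_j'\in A_{v(j)}$. For $j\notin W$, the vector $u(\omega_j,x_j)-u(\omega_j',x_j)$ is a multiple of $\bb$. So the $\R^n$-component of the equation $y_u(\omega)=y_u(\omega')$ reads
\begin{equation}\label{eq:zero}
\sum_{j\in W}4^{-j}\big(H_{v(j)}(a_j)-H_{v(j)}(a_j')\big)=0.
\end{equation}

Let $k$ be the level of the label $v(1)$, and fix $R\in\N$. Since $x_1\in Y_{v(1)}$, we can choose $s$ with $v_s=v(1)$ and $x_s^*$ as close to $x_1$ as we wish. Let $j\in W$ with $1<j\le R$. As $0<x_j<1$, the point $x_1$ is interior to $I_{\bar\omega_2\dots\bar\omega_j}$. If $x_s^*$ is close enough to $x_1$, it is also interior to this interval, so $\sigma^{\tau_s}\xi$ begins with $\bar\omega_2\dots\bar\omega_j$. Since $\bar\omega_j=2$, there is $s(j)>s$ with
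$$\tau_{s(j)}=\tau_s+j-1.$$
Moreover, $x^*_{s(j)}=f_{\bar\omega_2\dots\bar\omega_j}^{-1}(x_s^*)$ is close to $x_j\in I_{v(j)}$. By Lemma \ref{lem:labels}, this forces $v_{s(j)}=v(j)$. Fix one $s$ that works for all these $j$, and put $s(1)=s$.

For $j\in W$ with $j\le R$, the vectors $H_{v(j)}(a_j)$ and $H_{v(j)}(a_j')$ are $4^{\tau_s+j-1}$ times the values of two different subsets of $J_{s(j)}$. So the sum of the terms with $j\le R$ in \eqref{eq:zero} equals $4^{\tau_s-1}(\val(B)-\val(B'))$, where $B$ and $B'$ are as in Lemma \ref{lem:guard}. By that lemma and \eqref{eq:wait}, its norm is at least
$$4^{\tau_s-1-\tau_{s^+}}\geq4^{-1-q_{k+2}t_{k+1}}.$$
This bound does not depend on $R$, which contradicts \eqref{eq:zero}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main-2}}]
By Lemma \ref{lem:nss}, the IFS $(g_e)_{e\in\cA}$ is nearly self-similar with deformation bound $1+\epsilon$ when $\lambda$ is small. By Proposition \ref{prop:pairs}, consecutive pieces meet in one point, all other pairs of pieces are disjoint, and $\cP=\{0^\infty,4^\infty\}$. So the IFS is p.c.f.

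Since the maps $g_e$ are injective, two different sequences have the same image under $\pi$ if and only if, after their common prefix is deleted, they form one of the pairs in \eqref{eq:pairs1} and \eqref{eq:pairs2}. Now divide $[0,1]$ into $\#\cA$ equal intervals indexed by $\cA$ in order. Consider the IFS of similitudes onto these intervals that reverses orientation exactly for the letters $2_a$ with $a$ odd. Its coding map makes the same identifications. Thus $K$ and $[0,1]$ are the same quotient of $\cA^\N$, and $K$ is a Jordan arc.

Consider the sequences with projection $\xi$ whose letter at position $\tau_s$ is $2_a$, with $a\in A_{v_s}$ chosen freely for each $s$. By \eqref{eq:coding} and \eqref{eq:compat}, their images are the points
$$\Big(x(\xi),\ \sum_{s}4^{-\tau_s}\bb+\sum_s\val(B_s)\Big),\qquad B_s\subset J_s\text{ arbitrary}.$$
By Lemma \ref{lem:schedule}, these points form an isometric copy of $F_S^n$ in $(K,d_1)$. All the metrics $d_\lambda$ are bi-Lipschitz equivalent. So Proposition \ref{prop:lower} gives $\dim_CK\geq n$.

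Finally, by Assouad's theorem \cite{Assouad}, the space $([0,1],|x-x'|^\beta)$ has a bi-Lipschitz embedding into a Euclidean space. Hence so does $K$. On the image, the conjugated maps are nearly self-similar for the Euclidean metric, and a sufficiently high iterate of the system consists of contractions. This iterate is p.c.f., has the same attractor, and its pieces intersect in the same pattern.
\end{proof}

\end{document}
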